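\documentclass[reqno,12pt]{article}
\usepackage[a4paper,textwidth=440pt,textheight=660pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Gm{{\mathbb G}_m}
\def\fa{{\mathfrak a}}\def\fe{{\mathfrak e}}\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}\def\fl{{\mathfrak l}}\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}\def\fs{{\mathfrak s}}\def\ft{{\mathfrak t}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}\def\cN{{\mathcal N}}\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}\def\cY{{\mathcal Y}}
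\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}}\def\SL{\mathrm{SL}}
\def\reg{\mathrm{reg}}\def\nc{\mathrm{nc}}\def\ord{\mathrm{ord}}
\def\hh{\widehat{\fh}}\def\on{\overline{\fn}}\def\oC{\overline{\cC}}
\def\areg{\fa^{\circ}_{\reg}}

\title{On the little Weyl group of a homogeneous space\\ of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-20pt}
\begin{abstract}
Kuit and Sayag obtained the little Weyl group of a real spherical space from the limits of the stabilizer subalgebra of an admissible point. We show that, after a simple completion of the limits, their theorem holds without sphericity: for every homogeneous space, and every $G$-variety with dense rational points, over any field of characteristic zero. We also determine where the construction works. The parameters of admissible points form the complement of a rational hyperplane arrangement. In the spherical case we describe this arrangement by orbits of a minimal parabolic subgroup, and we find which elements of the little Weyl group occur as limits at each adapted point, admissible or not.
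\end{abstract}
{\small\tableofcontents}

\section{Introduction}

The subject of this article is the construction of the little Weyl group of a homogeneous space $Z=G/H$ from limits of stabilizer subalgebras $\fh_z$. For real spherical spaces such a construction was given by Kuit and Sayag \cite[Theorem 1.1]{KS1}, who applied it to the Plancherel decomposition in \cite{KS2}. It leaves two questions open. First, the little Weyl group exists for all homogeneous spaces over all fields of characteristic zero \cite{KK}, and one would like to know whether limits compute it in this generality. Secondly, the construction starts from a so-called admissible point. In \cite{KS1} these points are shown to be dense among the adapted points, but they are not determined. We answer both questions.

\medbreak

Let $G$ be a connected reductive group over a field $k$ of characteristic zero and $P=MAN$ a minimal parabolic $k$-subgroup. For now let $Z$ be a quasi-affine homogeneous space $G/H$, or more generally a $G$-variety as in Section \ref{S2}. We identify $\fg$ with its dual by an invariant form $B$.

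Let $\fa^\circ\subseteq\fa$ be the span of the weights of the $P$-eigenfunctions in $k[Z]$, and let $\fa_\fh$ be its orthocomplement in $\fa$. Let $L$ be the centralizer of $\fa^\circ$, put $Q=LP$, and let $\areg$ be the set of elements of $\fa^\circ$ with centralizer $L$. We write $Z_\reg$ for the open set on which $N_Q$ acts freely and the $Q$-orbits have maximal dimension. If $Z$ is spherical, i.e., $P$ has an open orbit, then $Z_\reg$ is that orbit. A point $z\in Z_\reg(k)$ is \emph{adapted with parameter} $\lambda\in\areg(k)$ if $\lambda\in\fh_z^\perp$.

Let $\cN$ be the normalizer of $\fa$ and $\fa^\circ$ in $G(k)$, and put $\cN_\emptyset=\cN\cap L$. For adapted $z$ and $w\in\cN/\cN_\emptyset$ we have the horospherical subalgebra
$$
\fh_z^w:=(\fl\cap\fh_z)\oplus\Ad(w)\on_Q .
$$
For $X\in\fa_\R:=X_*(A)\otimes\R$ let $\fh_{z,X}$ be the limit of $\fh_z$ in the direction $X$. For $k=\R$ this is $\lim_{t\to\infty}\Ad(\exp tX)\fh_z$. We call $X$ \emph{order-regular} if distinct roots take distinct values on it.

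Outside the spherical case $\fh_{z,X}$ is too small to equal any $\fh_z^w$. If $H$ is trivial, for instance, all limits are zero, while the little Weyl group is the full Weyl group. We therefore introduce, for order-regular $X$, the \emph{completed limit}
\begin{equation}\label{eq completed}
\hh_{z,X}:=\fh_{z,X}+\sum_{\alpha(X)>0}\big(\fg_\alpha\cap\fh_{z,X}^\perp\big).
\end{equation}
It is not even clear from the definition that this is a subalgebra. We set
$$
\cW_z:=\{w\in\cN/\cN_\emptyset:\hh_{z,X}=\fh_z^w\text{ for some order-regular }X\},
\qquad
\cW:=\bigcup_{z\text{ adapted}}\cW_z,
$$
and we call an adapted point $z$ \emph{admissible} if $\cW_z=\cW$. Our main result is the following.

\begin{Thm}\label{Thm A}
\begin{enumerate}[(i)]
\item $\cW$ is a subgroup of $\cN/\cN_\emptyset$. For every adapted point $z$ we have $\cW_z=\{w\in\cW:w^{-1}z\in Z_\reg\}$. The admissible points are Zariski open and dense in the set of adapted points.
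\item There is an open polyhedral cone $\cC\subseteq\fa_\R$, containing the negative Weyl chamber, with the following property. Every order-regular $X$ lies in $w\cC$ for a unique $w\in\cW$, and then $\hh_{z,X}=\fh_z^w$ for every admissible $z$.
\item $\cW$ acts faithfully on $\fa_\R/\fa_{\fh,\R}$ as a crystallographic reflection group. The cone $\oC/\fa_{\fh,\R}$ is a fundamental domain, and the reflections in its walls generate $\cW$.
\item $\cW$ is the little Weyl group of $Z$ in the sense of \cite[Section 9]{KK}.
\end{enumerate}
\end{Thm}

If $Z$ is spherical, then $\dim\fh_z=\dim\fh_z^w$, and $\hh_{z,X}=\fh_z^w$ is equivalent to $\fh_{z,X}=\fh_z^w$. If moreover $k=\R$, then our sets $\cW_z$ are those of \cite{KS1} by (i) and \cite[Proposition 7.2]{KS1}. Thus Theorem \ref{Thm A} contains the main theorem of that article.

The next two theorems say exactly where the construction works.

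\begin{Thm}\label{Thm B}
There is a finite $\cW$-stable set of hyperplanes in $\fa^\circ$, defined over $\Q$, such that $\lambda\in\areg(k)$ is a parameter of an admissible point if and only if it lies on none of them.
\end{Thm}

For $y\in Z(k)$ let $\fa_y$ be the image of $\fp\cap\fh_y$ under the projection $\fp\to\fa$.

\begin{Thm}\label{Thm C}
Assume that $Z=G/H$ is spherical. There is a finite $\cW$-stable set $\Theta=\Theta^+\sqcup-\Theta^+$ of non-zero rational vectors in $\fa^\circ$ such that, for every adapted point $z$ with parameter $\lambda$,
\begin{equation}\label{eq sign rule}
\cW_z=\{w\in\cW: w^{-1}\theta\in\Theta^+\text{ for all }\theta\in\Theta^+\cap\lambda^\perp\}.
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item $z$ is not admissible.
\item $\lambda$ is orthogonal to an element of $\Theta$.
\item Some $\cW$-translate of $\lambda$ is orthogonal to $\fa_y$, where $y\in Z(k)$ lies on a non-open $P$-orbit on which $N_Q$ acts freely.
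\end{enumerate}
\end{Thm}

Sphericity cannot be dropped from Theorem \ref{Thm C}, because in general a parameter does not decide admissibility (Example \ref{Ex nonspherical}). Admissibility cannot be dropped from Theorem \ref{Thm A} (ii), even for spherical spaces (Example \ref{Ex triple}).

The proof in \cite{KS1} passes through the polar decomposition, boundary degenerations and a computation on the walls of the cone. We use none of these. Instead we vary the point $z$ while keeping its parameter fixed. At a generic point the order of growth of an equivariant map along $X$ cannot increase under such a variation. This forces the second summand in (\ref{eq completed}) to annihilate all leading terms, and the theorem follows from highest weight theory.

\medbreak

The article is organized as follows. After fixing notation in \S\ref{S2}, we study the variety of adapted points in \S\ref{S3} and limits in \S\ref{S4}. The cone $\cC$ is defined in \S\ref{S5}. The central step is the computation of generic limits in \S\ref{S6}. Theorems \ref{Thm A}, \ref{Thm B} and \ref{Thm C} are proved in \S\ref{S7}, \S\ref{S8} and \S\ref{S9}. In \S\ref{S10} we remove the assumption that $Z$ is quasi-affine.

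\medbreak

We conclude with the relation to earlier work. The little Weyl group is due to Brion \cite{Br} for complex spherical spaces and to Knop \cite{Kn90,Kn94} for arbitrary varieties over algebraically closed fields. Knop and Kr\"otz \cite{KK} treated all fields of characteristic zero. Hence the existence of a reflection group with the cone of central valuations as fundamental domain is known, although we obtain a new proof of it. What is new in Theorem \ref{Thm A} is that limits of stabilizers compute the group and its chambers. Knop and Zhgoon \cite{KZ} describe the group through an action of the Weyl group on families of $P$-orbits. For real spherical spaces this action is expressed by limits in \cite{KS2}.

Several of our tools are borrowed. Adapted and admissible points come from \cite{KS1}, and limits of this kind were studied in \cite{KKOS}. The variety of adapted points is a rational version of Knop's cross-section of the cotangent bundle, and its $A$-orbits are his flats; see \cite{Kn94,Ti}. Logarithmic derivatives of eigenfunctions, and their use for valuations in \S\ref{S5}, also go back to \cite{Kn94}. Lemma \ref{Lemma eigen} and Proposition \ref{Prop LST} are essentially contained in \cite{KK,KKS}. The residue argument in \S\ref{S9} is the one behind Kapranov's Horn uniformization \cite{Ka}. Hyperplane arrangements of a similar kind occur, for certain absolutely spherical spaces, in Sakellaridis' formula for spherical functions \cite{Sa} and in conjectures of Hameister, Luo and Morrissey \cite{HLM}. We do not compare them with ours.

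\section{Notation and assumptions}\label{S2}

Let $K$ be an algebraic closure of $k$. Groups, Lie algebras and varieties are taken over $K$ and carry a $k$-structure. The torus $A$ is maximal split, $M$ is connected and anisotropic, and $MA$ is the centralizer of $A$. We write $\fg_0=\fm\oplus\fa$, $\Sigma$ for the roots of $A$ in $\fg$, and $\fa^-\subseteq\fa_\R$ for the open negative chamber. The form $B$ is the trace form of a faithful $k$-representation. It is positive definite on $\fa_\R$, and $\fm\perp\fa$. We use it to view characters of $A$ as elements of $\fa$ and of $\fa_\R$. A subspace $\mathfrak b\subseteq\fa$ spanned by cocharacters is called a $\Q$-subspace, and $\mathfrak b_\R$ is their real span.

Until Section \ref{S10}, $Z$ is a smooth irreducible quasi-affine $G$-variety over $k$, such that $Z(k)$ is Zariski dense and all $G$-orbits have the same dimension. Every quasi-affine space $G/H$ qualifies. The stabilizer of $z$ is $H_z$, and $z\mapsto\fh_z$ is an equivariant morphism to a Grassmannian. The action on functions is $(gf)(z)=f(g^{-1}z)$.

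We use the following theorem of Kempf \cite[Corollary 4.3]{Ke}. \emph{Let a connected reductive $k$-group act on an affine $k$-variety. If the orbit of a $k$-point $y$ is not closed, then there is a $k$-cocharacter $\theta$ such that $\lim_{t\to0}\theta(t)y$ exists and lies outside that orbit.}

\begin{Lemma}\label{Lemma eigen}
Let $S$ be a connected $k$-subgroup of a minimal parabolic $k$-subgroup, with unipotent radical $U$ and maximal split torus $A_S$. Let $\cY$ be a quasi-affine $S$-variety over $k$. Let $E\subseteq k[\cY]^U$ be a finite dimensional $S$-submodule on which $A_S$ acts by a character $\mu$, and which does not vanish at $y\in\cY(k)$. Then some power $E^d$, $d>0$, contains an $S$-eigenfunction of weight $d\mu$ that does not vanish at $y$.

In particular, if $\cY(k)$ is dense, every non-zero $S$-stable ideal of $k[\cY]$ contains a non-zero $S$-eigenfunction.
\end{Lemma}

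\begin{proof}
We have $S/U=M_SA_S$ with $M_S$ anisotropic. By Kempf's theorem the $M_S$-orbit of the non-zero vector $\mathrm{ev}_y\in E^*$ is closed. Hence some homogeneous $M_S$-invariant polynomial on $E^*$, defined over $k$ and of degree $d>0$, does not vanish at it. Its pull-back to $\cY$ is the required function. Every non-zero $S$-stable ideal contains a non-zero module $E$ of this kind.
\end{proof}

\begin{Lemma}\label{Lemma first order}
Let $\fs\subseteq\fg$ be a subspace and $\cY\subseteq Z$ a smooth subvariety on which $\dim(\fs\cap\fh_y)$ is constant. If $Y\in\fg$ and $Y\cdot z$ is tangent to $\cY$ at $z$, then $[Y,\fs\cap\fh_z]\subseteq\fs+\fh_z$.
\end{Lemma}

\begin{proof}
Extend $Y_0\in\fs\cap\fh_z$ to a local section of the vector bundle $y\mapsto\fs\cap\fh_y$. Its derivative $Y_1\in\fs$ in the direction $Y\cdot z$ satisfies $Y_1-[Y,Y_0]\in\fh_z$.
\end{proof}

\section{Adapted points}\label{S3}

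In this section we show that the adapted points, together with their parameters, form a smooth irreducible variety.

Let $\Lambda^+$ be the monoid of weights of $P$-eigenfunctions in $k[Z]$. It consists of dominant weights and spans $\fa^\circ$. So it meets $\areg$, and $Q=LN_Q$ is parabolic with Levi subgroup $L$. By Lemma \ref{Lemma eigen} every $A$-weight of $K[Z]^N$ lies in $\fa^\circ$. Let $\Sigma_L$ be the set of roots of $L$; their coroots lie in $\fa_\fh$. The corresponding root spaces generate an ideal $\fl_\nc$ of $\fl$, and $\fl=\fl_\nc+\fg_0$. Put $\fq_0=\fq\cap(\fa^\circ)^\perp$, so that $\fq_0^\perp=\fa^\circ\oplus\fn_Q$. Note that $\cN/\cN_\emptyset$ is finite and acts faithfully on $\fa^\circ$.

For $\lambda\in\areg$ the orbit map $N_Q\to\lambda+\fn_Q$ is an isomorphism, and its inverse depends algebraically on $\lambda$. A $P$-eigenfunction $f\in k[Z]$ of weight $\chi$ is a $Q$-eigenfunction. Where $f(z)\neq0$, we define $\delta f(z)\in\fg$ by $B(\delta f(z),Y)=(Yf)(z)/f(z)$. Then
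\begin{equation}\label{eq delta}
\delta f(z)\in(\chi+\fn_Q)\cap\fh_z^\perp,\qquad \delta f(qz)=\Ad(q)\delta f(z)\quad(q\in Q).
\end{equation}

\begin{Prop}\label{Prop LST}
The set $Z_\reg$ is non-empty, and $\fq\cap\fh_z\subseteq\fq_0$ for $z\in Z_\reg$. If $z\in Z$ satisfies $\fn_Q\cap\fh_z=0$, then $\fl_\nc+\fa_\fh\subseteq\fn_Q+\fh_z$.
\end{Prop}

\begin{proof}
Choose $f$ with $\chi\in\areg$. By (\ref{eq delta}) the set $Z_f=\{f\ne0\}$ is isomorphic to $N_Q\times\cY$, where $\cY=(\delta f)^{-1}(\chi)$ is $L$-stable. So $N_Q$ acts freely on $Z_f$. The $A$-weights of $K[\cY]^{N\cap L}\simeq K[Z_f]^N$ lie in $\fa^\circ$. Hence $\fl_\nc+\fa_\fh$ acts trivially on $K[\cY]$, and thus on $\cY$. This proves the last inclusion on $Z_f$. The inclusion $\fq\cap\fh_z\subseteq\fq_0$ holds wherever eigenfunctions whose weights span $\fa^\circ$ are non-zero. Both inclusions extend by continuity, since $\fn_Q+\fh_z$ and $\fq\cap\fh_z$ form vector bundles over the sets in question.
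\end{proof}

We define
$$
\cA:=\{(z,\lambda)\in Z_\reg\times\areg:\lambda\in\fh_z^\perp\},
$$
and we write $\cA_\lambda\subseteq Z_\reg$ for the fibre over $\lambda$. For $z\in\cA_\lambda$ put $\ft_z:=[\lambda,\fh_z]^\perp$.

\begin{Prop}\label{Prop A}
\begin{enumerate}[(i)]
\item $\cA$ is irreducible, and $\cA\to\areg$ is smooth and surjective with irreducible fibres. We have $N_Q\cA_\lambda=Z_\reg$. If $\lambda$ is $k$-rational, then $\cA_\lambda(k)$ is dense in $\cA_\lambda$.
\item If $z\in\cA_\lambda$ and $Y\in\ft_z$, then $Y\cdot z$ is tangent to $\cA_\lambda$.
\item If $z\in\cA_\lambda$, then $\fl_\nc+\fa_\fh\subseteq\fq\cap\fh_z=\fl\cap\fh_z$.
\end{enumerate}
\end{Prop}

\begin{proof}
The spaces $(\fq_0+\fh_z)^\perp\subseteq\fa^\circ\oplus\fn_Q$ form a vector bundle over $Z_\reg$. Each of them projects onto $\fa^\circ$, because $\fq\cap\fh_z\subseteq\fq_0$. Hence the part of this bundle lying over $\lambda$ is an affine bundle over $Z_\reg$. The part lying over $\areg$ is isomorphic, via $(n,z,\lambda)\mapsto(nz,\Ad(n)\lambda)$, to $N_Q\times\cA$. Here $\cA$ carries the scheme structure given by the equations $B(\lambda,\fh_z)=0$. This proves (i) and shows that these equations define $\cA_\lambda$ as a smooth scheme. Their linearization in the direction $Y\cdot z$ is $B(\lambda,[Y,\fh_z])=0$, which proves (ii).

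Let $Y_0\in\fq\cap\fh_z=\fq_0\cap\fh_z$. Lemma \ref{Lemma first order}, applied to $Z_\reg$, gives $[\fg,Y_0]\subseteq\fq_0+\fh_z\subseteq\lambda^\perp$. Therefore $[\lambda,Y_0]=0$, i.e., $Y_0\in\fl$. The remaining inclusion in (iii) now follows from Proposition \ref{Prop LST}.
\end{proof}

The group $\cN$ acts on $Z\times\areg$ and $\cN_\emptyset$ preserves $\cA$. For $w\in\cN$ the set
$$
\cA\cap w\cA=\{(z,\lambda)\in\cA:w^{-1}z\in Z_\reg\}
$$
is open in $\cA$. As $\cA$ is irreducible, it is non-empty if and only if $w$ stabilizes the closure of $\cA$. Hence
\begin{equation}\label{eq W}
\cW:=\{w\in\cN:\cA\cap w\cA\neq\emptyset\}/\cN_\emptyset
\end{equation}
is a group. We use (\ref{eq W}) as the definition of $\cW$ until Corollary \ref{Cor Wz}, where it is shown to agree with the definition in the introduction.

\section{Limits of subspaces}\label{S4}

This section collects the properties of limits that we need.

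Fix $X\in\fa_\R$. The \emph{degree} of a weight $\mu$ is $\mu(X)$. The \emph{leading term} of a non-zero vector in a $G$-module is its component of highest degree. For a subspace $E\subseteq\fg$, the limit $E_X$ is the span of the leading terms of its elements. Let $\fp_X$ and $\fn_X$ be the sums of the weight spaces in $\fg$ of degree $\le0$ and $<0$, and let $P_X$ and $N_X$ be the corresponding groups. The following facts are linear algebra; compare \cite[Lemma 4.1]{KKOS} and \cite[Proposition 5.2]{KS1}.
\begin{enumerate}[(a)]
\item The Pl\"ucker vector of $E_X$ is the leading term of that of $E$, and $(E^\perp)_X=(E_X)^\perp$. If $E$ is a subalgebra, or is isotropic for an $A$-invariant bilinear form, then the same holds for $E_X$.
\item $(\Ad(n)E)_X=E_X$ for $n\in N_X$. If $F$ is $\fa$-stable, then $(E\cap F)_X\subseteq E_X\cap F$. Equality holds if $F$ is the sum of all weight spaces up to some degree.
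\item If $X$ is order-regular, then $E_X$ is $\fa$-stable and depends only on the component of the order-regular set that contains $X$. If $X_0$ lies in the closure of this component, then $(E_{X_0})_X=E_X$.
\end{enumerate}
We call $X$ \emph{irrational} if no non-trivial character vanishes on it. Such elements are order-regular and dense.

For order-regular $X$ let $\fa_{z,X}$ be the image of $\fp_X\cap\fh_z$ in $\fa$. It depends only on $z$ and the Weyl chamber of $X$.

\begin{Lemma}\label{Lemma a}
Let $z\in Z(k)$ and let $X$ be order-regular.
\begin{enumerate}[(i)]
\item The space $\fa_{z,X}$ equals $\fa\cap\fh_{z,X}$. It is $N_X(k)$-conjugate to the Lie algebra of a maximal split torus of $P_X\cap H_z$. It belongs to a finite set of $\Q$-subspaces that depends only on $Z$.
\item If $X'$ is order-regular and the Weyl chambers of $X$ and $X'$ share a wall $\ker\alpha$, then $\fa_{z,X}\cap\ker\alpha\subseteq\fa_{z,X'}$.
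\end{enumerate}
\end{Lemma}

\begin{proof}
The space $\fg_0\cap\fh_{z,X}$ is the Lie algebra of the image of $P_X\cap H_z$ in $MA$. The identity component of this image is the product of a subgroup of $M$ and a subtorus of $A$. This gives the first two claims. They imply $\fa_{z,X}=\fa\cap\fh_{nz}$ for some $n\in N_X(k)$, and $A$ has only finitely many stabilizers in $Z$.

Let $Y\in\fa_{z,X}\cap\ker\alpha$. By (i) we have $\Ad(n)Y\in\fh_z$ for some $n\in N_X$. Since $Y$ commutes with the root spaces of all multiples of $\alpha$, we have $\Ad(n)Y\in Y+(\fn_X\cap\fn_{X'})$. Hence $Y\in\fa_{z,X'}$.
\end{proof}

Let $\lambda\in\areg(k)$. For $z\in\cA_\lambda$ we have $\fa_\fh\subseteq\fa_{z,X}\subseteq\lambda^\perp$. On a dense open subset of $\cA_\lambda$ the map $z\mapsto\fa_{z,X}$ is a morphism to a Grassmannian. By Lemma \ref{Lemma a} it is constant there, and we denote its value by $\fa_{\lambda,X}$. The same lemma shows that
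\begin{equation}\label{eq generic lambda}
\fa_{\lambda,X}=\fa_\fh\ \text{ for all $X$, if $\lambda$ avoids finitely many proper subspaces of }\fa^\circ .
\end{equation}

\begin{Lemma}\label{Lemma kappa}
Let $(z,\lambda)\in\cA(k)$, let $X$ be order-regular, and let $\kappa$ be the weight of the Pl\"ucker vector of $\fh_{z,X}$. Let $Y\in\fg_\alpha$ be non-zero and $k$-rational.
\begin{enumerate}[(i)]
\item If $Y$ normalizes $\fh_{z,X}$, then $\kappa(\alpha^\vee)\geq0$.
\item If $Y\in\fh_{z,X}$ and $\alpha\notin\Sigma_L$, then $\kappa(\alpha^\vee)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the Jacobson--Morozov theorem $Y$ lies in a $k$-rational $\mathfrak{sl}_2$-triple $(Y,h,Y')$ with $Y'\in\fg_{-\alpha}$. The element $h\in\fg_0$ comes from a $k$-cocharacter, so it lies in $\fa$. It is orthogonal to $\ker\alpha$, and hence $h=\alpha^\vee$. If $Y$ normalizes $\fh_{z,X}$, then it annihilates the Pl\"ucker vector, which proves (i). If in addition $\kappa(\alpha^\vee)=0$, then $Y'$ annihilates that vector as well. In the situation of (ii) this would give $\alpha^\vee=[Y,Y']\in\fh_{z,X}\subseteq\lambda^\perp$, contrary to $\lambda\in\areg$.
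\end{proof}

\begin{Lemma}\label{Lemma regular}
Let $z$ be adapted and $w\in\cN$. If $\fh_{z,X}\subseteq\fh_z^w$, then $w^{-1}z\in Z_\reg$.
\end{Lemma}

\begin{proof}
By (b), the limit of $\fh_z\cap\Ad(w)\fn_Q$ is zero, and the limit of $\fh_z\cap\Ad(w)\fq$ lies in $\fl\cap\fh_z=\fq\cap\fh_z$. The latter space has the minimal possible dimension.
\end{proof}

Finally, no root in $\Sigma_L$ vanishes on $\fa_\fh$. So $\ad(\lambda)$ is invertible on the centralizer of $\fa_\fh$ in $\fn_X$, and we obtain the following.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item If $\lambda\in\areg$ and $\xi\in\lambda+\fn_X$ commutes with $\fa_\fh$, then there is a unique $n\in N_X$ centralizing $\fa_\fh$ with $\Ad(n)\xi=\lambda$. It depends algebraically on $(\lambda,\xi)$.
\end{enumerate}

\section{The compression cone}\label{S5}

We now define the cone $\cC$ by the growth of regular functions, and identify it with the cone of central valuations.

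By a \emph{module of type $\mu$} we mean a non-zero finite dimensional $G$-submodule $V\subseteq K[Z]$ generated by $N$-invariants of $A$-weight $\mu$. Then $\mu\in\fa^\circ$, and $(V^*)^{\overline N}$ is the weight space of weight $-\mu$. Let $\phi_V:Z\to V^*$ be the evaluation map. The weight $-\mu$ occurs in $\phi_V(\cA_\lambda)$ for every $\lambda$, because $N_Q\cA_\lambda$ is dense. All weights that occur there lie in $\fa^\circ$, because $\fa_\fh$ fixes $\cA_\lambda$.

Consider the following condition on $X\in\fa_\R$ and $\lambda\in\areg$.
\begin{equation}\label{eq growth}
\begin{gathered}
\text{For every $\mu$ and every module $V$ of type $\mu$,}\\
\text{all weights in $\phi_V(\cA_\lambda)$ have degree at most $-\mu(X)$.}
\end{gathered}
\end{equation}
Let $\oC$ be the set of $X$ for which (\ref{eq growth}) holds for all $\lambda$. It is a closed convex cone that contains $\fa^-+\fa_{\fh,\R}$. Its interior $\cC$ is the \emph{compression cone}.

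A real valuation $\nu$ of $K(Z)/K$ is \emph{central of slope $X$} if it is $G$-invariant and $\nu(F)=\mu(X)$ for every $AN$-eigenfunction $F$ of weight $\mu$. It suffices to check this for regular $F$, since rational eigenfunctions are quotients of regular ones.

\begin{Prop}\label{Prop valuations}
For $X\in\fa_\R$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X\in\oC$.
\item Condition (\ref{eq growth}) holds for one $\lambda\in\areg$.
\item There is a central valuation of slope $X$.
\end{enumerate}
If $X$ is rational, the valuation can be chosen $\Q$-valued.
\end{Prop}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). For non-zero $F\in K[Z]$ expand $F(gaz)=\sum_\kappa a^\kappa F_\kappa(g,z)$ on $G\times A\times\cA_\lambda$, and put
$$
\nu(F)=-\max\{\kappa(X):F_\kappa\ne0\}.
$$
The variety $G\times\cA_\lambda$ is irreducible and dominates $Z$, so $\nu$ is a $G$-invariant valuation. If $F$ generates the module $V$, then the $\kappa$ with $F_\kappa\neq0$ are the weights in $\phi_V(\cA_\lambda)$. Hence $\nu$ is central of slope $X$.

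(iii)$\Rightarrow$(i). By Rosenlicht's theorem \cite{Ro} the field $k(Z)^{MN}$ separates generic $MN$-orbits. Lemma \ref{Lemma eigen}, applied to ideals of denominators, shows that this field is generated by regular $MN$-invariants. These are sums of $P$-eigenfunctions. Hence there are $P$-eigenfunctions $f_1,\dots,f_m$ such that the $\delta f_i(z)$ span $(\fm+\fn+\fh_z)^\perp$ for all $z$ in a dense open $P$-stable set. It suffices to check the inequalities (\ref{eq growth}) at the pairs $(z,\lambda)\in\cA$ with $z$ in this set.

Write $\lambda=\sum c_i\,\delta f_i(z)$ and put $\xi(y)=\sum c_i\,\delta f_i(y)$. By (\ref{eq delta}) we have $\xi(y)\in(\lambda+\fn_Q)\cap\fh_y^\perp$. Define $n(y)\in N_Q$ and $\pi(y)$ by
\begin{equation}\label{eq pi}
\Ad(n(y))\xi(y)=\lambda,\qquad \pi(y)=n(y)y.
\end{equation}
The rational map $\pi$ is $N_Q$-invariant and $L$-equivariant, fixes $z$, and maps generic points to $\cA_\lambda$. It is therefore $N$-invariant by Proposition \ref{Prop A} (iii).

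Let $\nu$ be central of slope $X$. By invariance, $\nu\geq\nu(F)$ on the module generated by any function $F$. So the coordinates of $\xi$ have non-negative valuation. The matrix coefficients of $n(y)^{-1}$ are polynomials in these coordinates, and hence also have non-negative valuation.

Now let $V$ be of type $\mu$ and let $\kappa$ occur in $\phi_V(z)$. There is an $F\in V$ of weight $-\kappa$ with $F(z)\ne0$. Then $F\circ\pi$ is a non-zero $AN$-eigenfunction of weight $-\kappa$. It is also a combination of elements of $V$ with coefficients of non-negative valuation. Thus $-\kappa(X)=\nu(F\circ\pi)\geq\mu(X)$.
\end{proof}

\section{Limits at generic adapted points}\label{S6}

This section contains the main step of the article.

\begin{Prop}\label{Prop generic}
Let $\lambda\in\areg(k)$, let $X$ be irrational, and assume $\fa_{\lambda,X}=\fa_\fh$. Then there is a $w\in\cW$ with $X\in w\oC$ such that $\hh_{z,X}=\fh_z^w$ for all $k$-points $z$ of a dense open subset of $\cA_\lambda$.
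\end{Prop}

We precede the proof with some notation and two lemmas. For a module $V$ of type $\mu$, let $\kappa_V$ be the weight of highest degree in $\phi_V(\cA_\lambda)$. Let $\psi_V(z)$ be the component of $\phi_V(z)$ of that weight. Choose $P$-eigenfunctions whose weights $\chi_1,\dots,\chi_r$ span $\fa^\circ$, with $\chi_1\in\areg$. Let $V_1,\dots,V_r$ be the modules that they generate. Let $\cU\subseteq\cA_\lambda$ be a dense open subset on which
\begin{itemize}
\item $\dim(\fp_X\cap\fh_z)$ is constant and $\fa_{z,X}=\fa_\fh$,
\item the degree of the Pl\"ucker vector of $\fh_z$ is maximal,
\item the vectors $\psi_{V_i}(z)$ are non-zero.
\end{itemize}
In the two lemmas $z\in\cU(k)$ is fixed.

\begin{Lemma}\label{Lemma no jump}
We have $\fl\cap\fh_{z,X}=\fl\cap\fh_z$.
\end{Lemma}

\begin{proof}
Let $S$ be the identity component of $P_X\cap H_z$, and put
$$
E=\fn_X\cap\fh_z^\perp=(\fp_X+\fh_z)^\perp,\qquad E_0=[\lambda,\fs]\subseteq E.
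$$
By Lemma \ref{Lemma first order} and Proposition \ref{Prop A} (ii) we have $[\ft_z,\fs]\subseteq\fp_X+\fh_z$. Therefore
$$
[\fs,E]\subseteq\ft_z^\perp\cap\fn_X=[\lambda,\fh_z]\cap\fn_X=E_0.
$$
For the last equality, note that $[\lambda,Y]\in\fn_X$ implies $Y\in\fp_X+\fl_\nc$, and that $\fl_\nc\subseteq\fh_z$. It follows that the affine space $\lambda+E_0$ is $S$-stable and that the orbit of $\lambda$ is open in it.

By Lemma \ref{Lemma eigen} there is a non-zero $S$-eigenfunction $p$ on $\lambda+E_0$, defined over $k$, that vanishes off this orbit. Necessarily $p(\lambda)\ne0$. By Lemma \ref{Lemma a} the torus with Lie algebra $\fa_\fh$ is a maximal split torus of $S$, and it fixes $\lambda$. So the character of $p$ is trivial and $p$ is constant. Thus $S$ is transitive on $\lambda+E_0$.

A Levi subgroup of $S$ has a fixed point in this affine space. Hence some conjugate of it fixes $\lambda$, and $\fs=(\fs\cap\fl)+(\fs\cap\fn_X)$. Now $\fg_0\cap\fh_{z,X}$ is the image of $\fs$ in $\fg_0$, hence the image of $\fs\cap\fl$. Since $\fl_\nc\subseteq\fh_z$, this image is $\fg_0\cap\fh_z$.
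\end{proof}

\begin{Lemma}\label{Lemma annihilate}
The space $\hh_{z,X}$ normalizes $\fh_{z,X}$ and annihilates $\psi_V(z)$ for every $V$.
\end{Lemma}

\begin{proof}
For the summand $\fh_{z,X}$ of (\ref{eq completed}), take the terms of highest degree in $\fh_z\phi_V(z)=0$.

We have $[\lambda,\fh_{z,X}]\subseteq[\lambda,\fh_z]_X$. By Lemma \ref{Lemma no jump} the two sides have the same dimension. Hence
$$
(\ft_z)_X=[\lambda,\fh_{z,X}]^\perp\supseteq\fh_{z,X}^\perp .
$$
Let $\alpha(X)>0$ and let $Y_\alpha\in\fg_\alpha\cap\fh_{z,X}^\perp$ be non-zero. Then $Y_\alpha$ is the leading term of some $Y\in\ft_z$, and $Y\cdot z$ is tangent to $\cA_\lambda$. The map $\phi_V$ sends $\cA_\lambda$ into the subspace of $V^*$ of degree at most $\kappa_V(X)$. So its derivative $Y\phi_V(z)$ lies in that subspace too. The component of $Y\phi_V(z)$ of weight $\kappa_V+\alpha$ is $Y_\alpha\psi_V(z)$, which must therefore vanish.

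The same argument applies to the equivariant map that sends a point to the Pl\"ucker line of its stabilizer. It shows that $Y_\alpha$ annihilates the Pl\"ucker vector of $\fh_{z,X}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop generic}]
Let $z\in\cU(k)$. We claim that for each $\alpha\in\Sigma\setminus\Sigma_L$ the space $\hh_{z,X}$ contains one of $\fg_{\pm\alpha}$. We may assume $\alpha(X)>0$. If $\fg_{-\alpha}\cap\fh_{z,X}=0$, then $\fg_\alpha\subseteq\hh_{z,X}$ by definition. Otherwise $\kappa(\alpha^\vee)<0$ by Lemma \ref{Lemma kappa} (ii). Then Lemmas \ref{Lemma kappa} (i) and \ref{Lemma annihilate} give $\fg_\alpha\cap\fh_{z,X}^\perp=0$, which means $\fg_{-\alpha}\subseteq\fh_{z,X}$. This proves the claim.

Let $\fr$ be the subalgebra generated by the root spaces contained in $\hh_{z,X}$. These include the root spaces of $\Sigma_L$. The subalgebra $\fr+\fg_0$ contains a Cartan subalgebra and, for each of its roots $\beta$, one of the root spaces of $\pm\beta$. It is therefore parabolic \cite[VI.1.7]{Bo}. As it is defined over $k$ and contains $\fg_0$, there is a $w\in N_G(A)(k)$ with $\Ad(w)\on\subseteq\fr$. By Lemma \ref{Lemma annihilate} all vectors $\psi_V(z)$ are fixed by $w\overline Nw^{-1}$. Hence
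\begin{equation}\label{eq kappaV}
\kappa_V=-w\mu\qquad\text{if $V$ has type $\mu$ and }\psi_V(z)\neq0.
\end{equation}
In particular $w\chi_i=-\kappa_{V_i}\in\fa^\circ$ for all $i$. So $w\in\cN$, and its class modulo $\cN_\emptyset$ does not depend on $z$. Letting $z$ vary, we obtain $\kappa_V=-w\mu$ for every $V$.

The line through $\psi_{V_1}(z)$ has stabilizer $\Ad(w)\overline\fq$, so $\hh_{z,X}\subseteq\Ad(w)\overline\fq$. By the claim, $\hh_{z,X}$ contains $\Ad(w)\on_Q$. By Lemma \ref{Lemma no jump}, its intersection with $\fl$ is $\fl\cap\fh_z$. Thus $\hh_{z,X}=\fh_z^w$.

Lemma \ref{Lemma regular} now gives $w^{-1}z\in\cA_{w^{-1}\lambda}$. So $w\in\cW$, and the irreducible varieties $w^{-1}\cA_\lambda$ and $\cA_{w^{-1}\lambda}$ have the same closure. Therefore (\ref{eq kappaV}) shows that (\ref{eq growth}) holds for $w^{-1}X$ and $w^{-1}\lambda$. By Proposition \ref{Prop valuations} we have $w^{-1}X\in\oC$.
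\end{proof}

\section{The little Weyl group}\label{S7}

In this section we prove Theorem \ref{Thm A}. We first deal with the reflection property.

\begin{Prop}\label{Prop reflection}
Every $\cW$-orbit in $\fa_\R/\fa_{\fh,\R}$ meets $\oC/\fa_{\fh,\R}$ in exactly one point. The cone $\oC$ is polyhedral, and $\cW$ is generated by the reflections in its walls.
\end{Prop}

\begin{proof}
The cone $\oC$ is stable under $\fa_{\fh,\R}$, so we may work in $\fa^\circ_\R$. By (\ref{eq generic lambda}) and Proposition \ref{Prop generic}, the closed set $\cW\oC$ contains all irrational elements of $\fa_\R$. So every orbit meets $\oC$.

Let $\chi\in\Lambda^+$ and let $V$ be of type $\chi$. For $w\in\cW$ the weight $-w\chi$ occurs in $\phi_V(z)$ for generic $(z,\lambda)\in\cA$, because $w$ stabilizes the closure of $\cA$. Hence
\begin{equation}\label{eq Dirichlet}
\chi(X)\le\chi(w^{-1}X)\qquad(X\in\oC,\ w\in\cW).
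\end{equation}
If $X$ and $w^{-1}X$ both lie in $\oC$, then (\ref{eq Dirichlet}) also holds in the opposite direction. Since $\Lambda^+$ spans $\fa^\circ$, we conclude that $w^{-1}X=X$. This proves the first assertion.

Now fix $\chi\in\Lambda^+\cap\areg$. Its stabilizer in $\cW$ is trivial, so the inequalities (\ref{eq Dirichlet}) with $w\neq e$ define a polyhedral cone with non-empty interior. An interior point is the only point of its orbit in this cone, and hence lies in $\oC$. So this cone equals $\oC$. Each wall lies in a hyperplane $\{\chi=w\chi\}$. For $X$ in this wall, $w^{-1}X$ also minimizes $\chi$ on the orbit of $X$. Thus $w^{-1}X\in\oC$ and $w^{-1}X=X$. It follows that $w$ is the reflection in the wall.

Let $\cW'$ be the subgroup generated by these reflections. A point that minimizes $\chi$ on its $\cW'$-orbit lies in $\oC$. So every $\cW'$-orbit meets $\oC$, and hence $\cW'=\cW$.
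\end{proof}

Next we pass from generic adapted points to all of them.

\begin{Prop}\label{Prop all adapted}
If $(z,\lambda)\in\cA(k)$ and $X\in\cC$ is order-regular, then $\hh_{z,X}=\fh_z^e$.
\end{Prop}

\begin{proof}
We may assume that $X$ is irrational. The idea is to realize $\hh_{z,X}$ as an ordinary limit.

The form $\omega(Y,Y')=B(\lambda,[Y,Y'])$ on $\fg$ has radical $\fl$. The subalgebra $\fh_z$ is isotropic and its $\omega$-orthocomplement is $\ft_z$. So $\ft_z/(\fl+\fh_z)$ is symplectic. An \emph{extension} of $(z,\lambda)$ is a subspace $\fe$ with $\fh_z\subseteq\fe\subseteq\ft_z$ such that $\fe/\fh_z$ maps isomorphically onto a Lagrangian subspace of $\ft_z/(\fl+\fh_z)$. Extensions are isotropic and have dimension $\dim\fh_z^e$. They form a bundle $\cE$ over $\cA$, whose fibres are affine bundles over Lagrangian Grassmannians. In particular $\cE$ is irreducible.

The subspaces $\fp_X+\fl$ and $\fq$ are maximal isotropic. Each of them induces a Lagrangian subspace of $\ft_z/(\fl+\fh_z)$, and a generic extension is transversal to both. For such an extension
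\begin{equation}\label{eq transversal}
\fe\cap\fp_X=\fh_z\cap\fp_X,\qquad \fe\cap\fq=\fl\cap\fh_z .
\end{equation}
By the first equality, $\fe_X\cap\fp_X=\fh_{z,X}\cap\fp_X$. Since $\fe_X$ is $\fa$-stable and isotropic, and $\fl_\nc\subseteq\fh_{z,X}$, it follows that $\fe_X\subseteq\hh_{z,X}$.

By (\ref{eq generic lambda}) and Propositions \ref{Prop generic} and \ref{Prop reflection}, the assertion holds on a dense subset of $\cA$. There we get $\fe_X=\fh_z^e$ by comparing dimensions. The Pl\"ucker vector of $\fh_z^e$ has weight $-2\rho_Q$, the sum of the weights of $\on_Q$. As $\cE$ is irreducible, the Pl\"ucker vector of \emph{every} extension has degree at most $-2\rho_Q(X)$.

Now let $(z,\lambda)$ be arbitrary and let $\fe$ satisfy (\ref{eq transversal}). By the second equality, $\fe$ is the sum of $\fl\cap\fh_z$ and the graph of a linear map $\on_Q\to\fq$. So the component of weight $-2\rho_Q$ of its Pl\"ucker vector is a Pl\"ucker vector of $\fh_z^e$. By the degree bound this component is the leading term, and thus $\fe_X=\fh_z^e$. We conclude that $\fh_{z,X}\subseteq\fh_z^e$ and $\fh_{z,X}\cap\fp_X=\fh_z^e\cap\fp_X$. By (\ref{eq completed}) these two facts give $\hh_{z,X}=\fh_z^e$.
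\end{proof}

\begin{Cor}\label{Cor Wz}
Let $z$ be adapted and $w\in\cN/\cN_\emptyset$. Then $w\in\cW_z$ if and only if $w^{-1}z\in Z_\reg$. In that case $\hh_{z,X}=\fh_z^w$ for all order-regular $X\in w\cC$. The group (\ref{eq W}) is the union of the sets $\cW_z$.
\end{Cor}

\begin{proof}
If $w\in\cW_z$, apply Lemma \ref{Lemma regular}. If $w^{-1}z\in Z_\reg$, then $w^{-1}z$ is adapted and Proposition \ref{Prop all adapted} applies to it. The last assertion holds because $\cA(k)$ is dense in $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm A}]
Part (i) follows from Corollary \ref{Cor Wz}, since $\bigcap_{w\in\cW}(\cA\cap w\cA)$ is open and dense in $\cA$.

For (ii), let $z$ be admissible. The completed limit is constant on each component of the order-regular set, and the spaces $\fh_z^w$ are distinct. By Corollary \ref{Cor Wz} each component therefore meets only one of the cones $w\cC$. The union of these cones is dense, so the component is contained in that cone. This gives (ii).

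Part (iii) is Proposition \ref{Prop reflection}, together with the fact that $\cW$ preserves the lattice of characters of $A$ that lie in $\fa^\circ$.

By \cite[Section 9]{KK}, the slopes of the $\Q$-valued central valuations form a fundamental domain for the little Weyl group, and that group is generated by the reflections in the facets of this cone. So (iv) follows from (iii) and Proposition \ref{Prop valuations}.
\end{proof}

\section{Admissible points}\label{S8}

We call $\lambda\in\areg(k)$ \emph{admissible} if $\cA_\lambda$ contains an admissible point. The admissible points are then open and dense in $\cA_\lambda(k)$. If $z$ is admissible and $w\in\cW$, then $w^{-1}z$ is admissible by Theorem \ref{Thm A} (i). So the set of admissible parameters is $\cW$-stable.

\begin{Lemma}\label{Lemma criterion}
A parameter $\lambda$ is admissible if and only if $\fa_{\lambda,X}=\fa_\fh$ for every order-regular $X$.
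\end{Lemma}

\begin{proof}
If $z$ is admissible, then $\fa_\fh\subseteq\fa_{z,X}\subseteq\fa\cap\fh_z^w=\fa_\fh$ for a suitable $w$. Conversely, for each $w\in\cW$ apply Proposition \ref{Prop generic} to an irrational $X\in w\cC$. It shows that $w\in\cW_z$ for generic $z\in\cA_\lambda(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm B}]
Let $\lambda$ be non-admissible. We show that it lies on a hyperplane, taken from a fixed finite set, whose regular $k$-points are all non-admissible.

We have $\fa_{\lambda,X}=\fa_\fh$ for $X\in\fa^-$. By Lemma \ref{Lemma criterion} there are adjacent Weyl chambers such that this equality holds on one and fails on the other. Take an order-regular $X$ in the latter. By Lemma \ref{Lemma a} (ii), $\fa_{\lambda,X}/\fa_\fh$ is a line. Hence $\cH=\fa^\circ\cap\fa_{\lambda,X}^\perp$ is a hyperplane of $\fa^\circ$ through $\lambda$. It is one of finitely many $\Q$-subspaces.

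Let $\cU\subseteq\cA_\lambda$ be a dense affine open subset, defined over $k$, on which $\dim(\fp_X\cap\fh_z)$ is constant and $\fa_{z,X}=\fa_{\lambda,X}$. For $z\in\cU$ and $\lambda'\in\cH$ we have $\lambda'\in(\fp_X\cap\fh_z)^\perp=\fn_X+\fh_z^\perp$. So there is a $k$-morphism $\xi$ on $\cU\times\cH$ with
$$
\xi(z,\lambda')\in(\lambda'+\fn_X)\cap\fh_z^\perp,\qquad \xi(z,\lambda)=\lambda .
$$
Since $\fh_z^\perp$ is $\fa_\fh$-stable, we may project $\xi$ to the centralizer of $\fa_\fh$. For regular $\lambda'$, fact (d) of Section \ref{S4} then gives an $n=n(z,\lambda')\in N_X$ with $\lambda'\in\fh_{nz}^\perp$, and $n(z,\lambda)=e$.

Let $\cA_\cH$ be the part of $\cA$ over $\cH$. It is irreducible and smooth over $\cH$. The map $(z,\lambda')\mapsto(nz,\lambda')$ sends a neighbourhood of $\cU\times\{\lambda\}$ to $\cA_\cH$. It is a map over $\cH$ and an open immersion on the fibre over $\lambda$, so it is dominant. Since $\fa_{nz,X}=\fa_{z,X}\ne\fa_\fh$, the images of the $k$-points are not admissible. They are dense in $\cA_\cH$, and admissibility is an open condition. Hence $\cA_\cH$ contains no admissible point. The hyperplanes obtained in this way, together with their $\cW$-translates, have the required property.
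\end{proof}

\begin{Ex}\label{Ex nonspherical}
Let $G=\SL_2\times\SL_2$, and let $H$ be the diagonally embedded group of lower triangular unipotent matrices. Then $Q=P$ and $\fa_\fh=0$. Since $H$ is unipotent, every parameter is admissible by Lemma \ref{Lemma criterion}. The base point $z$ is adapted, and every regular $\lambda$ is a parameter of it. Corollary \ref{Cor Wz} gives $\cW_z=\{e,s_1,s_2\}$, where $s_1,s_2$ are the simple reflections. So $\cW$ has order four and $z$ is not admissible.
\end{Ex}

\section{Spherical spaces}\label{S9}

In this section $Z=G/H$ is spherical, and we prove Theorem \ref{Thm C}. Here $Z_\reg$ is the open $Q$-orbit and $\fh_z^\perp\cap\fn_Q=0$ on it. So by Proposition \ref{Prop A} each $\cA_\lambda$ is a single orbit $Lz=MAz$, and $Z_\reg$ is the open $P$-orbit. In particular $\cW_z$ depends only on the parameter $\lambda$.

Let $\Lambda$ be a $\cW$-stable subgroup of finite index in the group generated by $\Lambda^+$. For $\chi\in\Lambda$ let $f_\chi$ be the rational $Q$-eigenfunction of weight $\chi$ that takes the value $1$ at a fixed $k$-point of $Z_\reg$. It is a unit on $Z_\reg$. By Lemma \ref{Lemma eigen} there is a $\chi_0\in\Lambda$ such that $f_{\chi_0}$ is regular with zero set $Z\setminus Z_\reg$. We call $\theta$ \emph{positive} if $\chi_0(\theta)>0$ and \emph{negative} if $\chi_0(\theta)<0$.

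\begin{proof}[Proof of (\ref{eq sign rule}) and of (i)$\Leftrightarrow$(ii) in Theorem \ref{Thm C}]
Fix representatives of the elements of $\cW$. For $w\in\cW$ and $\chi\in\Lambda$ put
$$
c_w^\chi(\lambda)=\frac{f_{w^{-1}\chi}(w^{-1}z)}{f_\chi(z)}\qquad(z\in\cA_\lambda).
$$
The right-hand side is $L$-invariant, so $c_w^\chi$ is a non-zero rational function on $\fa^\circ$. It is multiplicative in $\chi$. For a prime divisor $D$ of $\areg$ define a rational vector $\theta_{w,D}\in\fa^\circ$ by
$$
\ord_D\,c_w^\chi=-\chi(\theta_{w,D})\qquad(\chi\in\Lambda).
$$

Let $\chi_1,\dots,\chi_r$ be a basis of $\Lambda$ and write $\lambda=\sum\lambda_i\chi_i$. For $z\in\cA_\lambda$ we have $\lambda=\sum\lambda_i\,\delta f_{\chi_i}(z)$, since $(\lambda+\fn_Q)\cap\fh_z^\perp$ is a single point. So the form $\sum\lambda_i\,d\log f_{\chi_i}$ on $\cA$ takes the value $-B(\lambda,Y)$ on a tangent vector lying over $Y\cdot z$. This description does not involve the basis and is invariant under $w$. Hence
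$$
\sum_i\lambda_i\,d\log c_w^{\chi_i}=0 .
$$
Taking the residue along $D$, we find that $B(\lambda,\theta_{w,D})=0$ on $D$. Thus, if $\theta_{w,D}\ne0$, then $D$ is the hyperplane $\theta_{w,D}^\perp$.

The function $c_w^{w\chi_0}$ is regular on $\areg$. It vanishes exactly at those $\lambda$ for which $w^{-1}\cA_\lambda\not\subseteq Z_\reg$, and at all other points every $c_w^\chi$ is a unit. So its zero set is the union of the $D$ with $\theta_{w,D}\neq0$, and for these $D$ the vector $w^{-1}\theta_{w,D}$ is negative.

Up to a constant we have $c_{uv}^\chi(\lambda)=c_u^\chi(\lambda)\,c_v^{u^{-1}\chi}(u^{-1}\lambda)$. Therefore
\begin{equation}\label{eq cocycle}
\theta_{w,D}-\theta_{u,D}=u\,\theta_{u^{-1}w,\,u^{-1}D}\qquad(u,w\in\cW).
\end{equation}
Put $\eta=\theta_{w,D}-\theta_{u,D}$ and suppose $\eta\ne0$. By (\ref{eq cocycle}) and the previous paragraph, $w^{-1}\eta$ is negative. Exchanging $u$ and $w$ shows that $u^{-1}\eta$ is positive.

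Now let $\theta:=\theta_{w,D}\neq0$. Taking $u=e$, we see that $\theta$ is positive. Let $u$ be arbitrary. If $\theta_{u,D}=0$, then $\eta=\theta$, so $u^{-1}\theta$ is positive. If $\theta_{u,D}\neq0$, then it is a positive vector orthogonal to $D$, hence a positive multiple of $\theta$. In this case $u^{-1}\theta$ and $w^{-1}\theta$ are both negative. As $\eta$ is a multiple of $\theta$, this forces $\eta=0$. Thus for all $u\in\cW$
$$
\theta_{u,D}=\begin{cases}\theta&\text{if $u^{-1}\theta$ is negative,}\\ 0&\text{if $u^{-1}\theta$ is positive,}\end{cases}
$$
and one of the two cases always occurs.

Let $\Theta^+$ be the set of all non-zero $\theta_{w,D}$. By (\ref{eq cocycle}) the set $\Theta=\Theta^+\sqcup-\Theta^+$ is $\cW$-stable. Formula (\ref{eq sign rule}) now follows from Corollary \ref{Cor Wz}. Every $\theta\in\Theta^+$ has a negative $\cW$-translate, so (i) and (ii) are equivalent.
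\end{proof}

\begin{Rem}
The proof also computes $c_w^\chi$. Up to a constant and to powers of roots, it equals the product of the factors $B(\lambda,\theta)^{-\chi(\theta)}$ over $\theta\in\Theta^+\cap-w\Theta^+$.
\end{Rem}

\begin{proof}[Proof of (i)$\Leftrightarrow$(iii) in Theorem \ref{Thm C}]
Assume that $z$ is not admissible. By Lemma \ref{Lemma criterion} there is an order-regular $X$ with $\fa_{z,X}\supsetneq\fa_\fh$. By Lemma \ref{Lemma kappa} the weight $\kappa$ of $\fh_{z,X}$ is orthogonal to $\Sigma_L$, and it pairs positively with all other roots that occur in $\fh_{z,X}$. Perturbing $\kappa$, we find an $X'\in\fa_\R$ with centralizer $L$ such that $\fn_{X'}\cap\fh_{z,X}=0$. Then also $\fn_{X'}\cap\fh_z=0$.

This last condition is open, so it holds for some admissible point $z'$ in place of $z$. For order-regular $X''$ close to $X'$, fact (b) gives $\fn_{X'}\cap\fh_{z',X''}=0$. Since $\fh_{z',X''}=\fh_{z'}^w$ for some $w\in\cW$, we obtain $\fn_{X'}=\Ad(w)\fn_Q$.

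Let $A_S$ be a maximal split torus of $P_X\cap H_z$ whose Lie algebra contains $\fa_\fh$. It has a $k$-rational fixed point $\xi$ in the affine space $(\lambda+\fn_X)\cap\fh_z^\perp$. By (d) there is an $n\in N_X(k)$ with $\Ad(n)\xi=\lambda$. Put $y=w^{-1}nz$. Then $w^{-1}\lambda\in\fh_y^\perp$, so $w^{-1}\lambda\perp\fa_y$. From $\fh_{nz,X}=\fh_{z,X}$ we get $\fn_Q\cap\fh_y=0$. Finally, $\fl\cap\fh_{nz}$ contains the Lie algebra of $nA_Sn^{-1}$, which is not orthogonal to $\fa^\circ$. So $y\notin Z_\reg$ by Proposition \ref{Prop LST}, and (iii) holds.

Conversely, assume (iii). The set of admissible parameters is $\cW$-stable, so we may assume that $\lambda\perp\fa_y$. Write $\lambda=\sum c_i\chi_i$ with $c_i\in k$ and $\chi_i\in\Lambda\cap\fa_y^\perp$. Let $R$ be the identity component of $Q\cap H_y$. Its Lie algebra embeds in $\fl$, and the image contains $\fl_\nc$ by Proposition \ref{Prop LST}. Hence $R$ is reductive and the $\chi_i$ are trivial on $R$.

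Choose a smooth irreducible $R$-stable subvariety $\cY\ni y$ transversal to $Qy$, so that $Q\times^R\cY\to Z$ is \'etale. Since $Q$ has an open orbit in $Z$, the group $R$ has an open orbit in $\cY$. The functions $f_{\chi_i}$ are therefore non-zero constants on $\cY$, and hence units at $y$. So the map $\pi$ of (\ref{eq pi}), formed with $\xi=\sum c_i\,\delta f_{\chi_i}$, is regular at $y$. The $k$-point $y_0=\pi(y)$ lies in the closure of $\cA_\lambda=MAz$, but not in $Z_\reg$.

Embed $Z$ as an open subset of an affine $G$-variety over $k$. Apply Lemma \ref{Lemma eigen} to $MA$ and a suitable submodule of the ideal of the boundary. This gives an $MA$-stable affine open neighbourhood of $y_0$ in $Z$. It contains $MAz$ as a non-closed orbit. By Kempf's theorem there is a cocharacter $\theta$ of $A$ such that $y_1=\lim_{t\to0}\theta(t)z$ exists in $Z$ and differs from $z$. Then $\theta\notin\fa_\fh$ and $\theta\in\fh_{y_1}=\fh_{z,-\theta}$. By (c) we have $\theta\in\fa_{z,X}$ for order-regular $X$ close to $-\theta$. So $z$ is not admissible.
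\end{proof}

\begin{Ex}\label{Ex triple}
Let $G=\SL_2^3$ and let $H$ be the diagonal. Then $Q=P$, $\fa^\circ=\fa$ and $\cW=\{\pm1\}^3$. The $P$-orbits correspond to the $H$-orbits of triples in $\mathbb P^1$. The orbits in Theorem \ref{Thm C} (iii) are those where exactly two of the three points coincide. For them $\fa_y$ is spanned by a permutation of $(-1,1,1)$. So an adapted point is admissible if and only if $\lambda_1\pm\lambda_2\pm\lambda_3\ne0$ for all signs. We may take $\chi_0$ proportional to $(1,1,1)$. If $\lambda_1=\lambda_2+\lambda_3$, then (\ref{eq sign rule}) gives $\cW_z=\{e,s_1,s_1s_2,s_1s_3\}$, which is not a group.
\end{Ex}

\section{Reduction to quasi-affine spaces}\label{S10}

We finally let $Z$ be any irreducible $G$-variety over $k$ with $Z(k)$ dense, for example any homogeneous space $G/H$. The reduction is the usual passage to a cone, as in \cite{Kn94,KK,KS1}.

By Sumihiro's theorem \cite{Su} we may shrink $Z$ to a smooth $G$-stable open subset that has orbits of constant dimension and embeds equivariantly in a projective space over $k$. The punctured cone $Z'$ over $Z$ satisfies the assumptions of Section \ref{S2} for $G'=G\times\Gm$. A point of $Z$ is called adapted or admissible if it is the image of such a point of $Z'$. We define $Q$, $L$, $\fa_\fh$ and $\cC$ as the projections of the corresponding objects for $Z'$, and we let $\cW$ be the group of $Z'$.

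\begin{Cor}
With these definitions $Z$ has admissible points, and parts (ii)--(iv) of Theorem \ref{Thm A} hold for $Z$.
\end{Cor}

\begin{proof}
Let $z'\in Z'$ be admissible with image $z$. The projection $\fg'\to\fg$ maps $\fh_{z'}$ isomorphically onto $\fh_z$. It is also injective on $\fh_{z'}^w$, because $\Gm$ acts freely on $Z'$. So it maps the limits and completed limits of $\fh_{z'}$ onto those of $\fh_z$, which gives (ii). The cone of $Z'$ is $\cC\times\R$, and $\cW$ fixes the factor $\R$. This gives (iii).

For (iv) it suffices to show that the central valuations of $Z$ are exactly the restrictions of those of $Z'$. Restrictions are clearly central. Conversely, let $\nu$ be central on $K(Z)$, and let $f\in k[Z']$ be a $P$-eigenfunction that is homogeneous of degree $d>0$. The map $g\mapsto\nu(gf/f)$ is a homomorphism on $G(K)$ that vanishes on $P$, and hence it is zero. For $F$ homogeneous of degree $m$ put $\nu'(F)=\nu(F^d/f^m)/d$, and for general $F$ take the minimum over the homogeneous components. Then $\nu'$ is a central valuation of $Z'$ that extends $\nu$.
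\end{proof}

\begin{Rem}
Theorem \ref{Thm A} does not extend to positive characteristic. If $H\subseteq\SL_2\times\SL_2$ is the graph of the Frobenius map, then every $\fh_z$ equals the first factor of $\fg$. So no limit is contained in a proper parabolic subalgebra of the form $\Ad(w)\overline\fp$, although $Q=P$ for this space.
\end{Rem}

\begin{thebibliography}{KKOS}
\small
\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.
\bibitem[Br]{Br} M.~Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra 134 (1990), 115--143.
\bibitem[HLM]{HLM} T.~Hameister, Z.~Luo and B.~Morrissey, \emph{Relative Dolbeault geometric Langlands via the regular quotient}, arXiv:2409.15691.
\bibitem[Ka]{Ka} M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.
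\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.
\bibitem[Kn90]{Kn90} F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. 99 (1990), 1--23.
\bibitem[Kn94]{Kn94} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.
\bibitem[KK]{KK} F.~Knop and B.~Kr\"otz, \emph{Reductive group actions}, arXiv:1604.01005.
\bibitem[KKS]{KKS} F.~Knop, B.~Kr\"otz and H.~Schlichtkrull, \emph{The local structure theorem for real spherical varieties}, Compos. Math. 151 (2015), 2145--2159.
\bibitem[KZ]{KZ} F.~Knop and V.~Zhgoon, \emph{Complexity of actions over perfect fields}, arXiv:2006.11659.
\bibitem[KKOS]{KKOS} B.~Kr\"otz, J.~J.~Kuit, E.~Opdam and H.~Schlichtkrull, \emph{The infinitesimal characters of discrete series for real spherical spaces}, Geom. Funct. Anal. 30 (2020), 804--857.
\bibitem[KS1]{KS1} J.~J.~Kuit and E.~Sayag, \emph{On the little Weyl group of a real spherical space}, arXiv:2006.03516.
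\bibitem[KS2]{KS2} J.~J.~Kuit and E.~Sayag, \emph{The most continuous part of the Plancherel decomposition for a real spherical space}, arXiv:2202.02119.
\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.
\bibitem[Sa]{Sa} Y.~Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013), 1291--1381.
\bibitem[Su]{Su} H.~Sumihiro, \emph{Equivariant completion I, II}, J. Math. Kyoto Univ. 14 (1974), 1--28, and 15 (1975), 573--605.
\bibitem[Ti]{Ti} D.~A.~Timashev, \emph{Equivariant symplectic geometry of cotangent bundles, II}, arXiv:math/0502284.
\end{thebibliography}

\end{document}
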